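\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Stable solutions to the nonlocal one-phase problem]{Density estimates and compactness for stable solutions to the nonlocal one-phase problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider stable classical solutions to the one-phase free boundary problem for an integro-differential operator of order $2s$. In every dimension $n\geq2$ and for every $s\in(0,1)$, we show that they are nondegenerate, that both phases have positive density, and that the area of the free boundary in a ball of radius $r$ centered on it is comparable to $r^{n-1}$. It follows that stable free boundaries subconverge, with multiplicity one, away from a set of zero $(n-2)$-dimensional measure. For the fractional Laplacian this set has codimension at least three, and the Bernstein problem for stable solutions reduces to the classification of stable cones.
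\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the nonlocal one-phase free boundary problem
\begin{equation}\label{eqn}
\left\{
\begin{aligned}
u&\geq 0 &&\text{in } \R^n,\\
Lu&=0 &&\text{in } \Om(u):=\{x\in D: u(x)>0\},\\
u/d^s&=A(\nu) &&\text{on } F(u):=\partial\Om(u)\cap D,
\end{aligned}\right.
\end{equation}
in an open set $D\subseteq\R^n$, $n\geq 2$. We write $d=\dist(\cdot,F(u))$, and $\nu$ is the unit normal pointing into $\Om(u)$. The operator is
\[
Lu(x)=\mathrm{p.v.}\int_{\R^n}\big(u(x)-u(y)\big)K(x-y)\,dy,
\]
where $s\in(0,1)$ and $K$ is even, positive, homogeneous of degree $-n-2s$ and smooth away from the origin. The main example is $L=(-\Delta)^s$; for $s=1/2$ it gives the thin one-phase problem. A solution is called \emph{classical} if it is continuous in $D$, the free boundary $F(u)$ is a smooth hypersurface with $\Om(u)$ on one side only, $u/d^s$ is smooth up to $F(u)$ from that side, and
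\[
\|u\|_*:=\int_{\R^n}\frac{|u(y)|}{(1+|y|)^{n+2s}}\,dy<\infty .
\]

With $A(\nu)=c_{n,s}\big(\int_{\mathbb S^{n-1}}K(\theta)|\theta\cdot\nu|^{2s}d\theta\big)^{-1/2}$, problem \eqref{eqn} describes the critical points of
\[
J(u)=E(u)+|\Om(u)|,\qquad E(u)=\frac14\iint\big(u(x)-u(y)\big)^2K(x-y)\,dx\,dy,
\]
see \cite{CRS,FR,RW2}. Following Fern\'andez-Real and Ros-Oton \cite{FR}, we say that $u$ is \emph{stable} if, for every $X\in C_c^\infty(D;\R^n)$ with flow $\phi_t$,
\begin{equation}\label{stable}
\frac{d}{dt}\Big|_{t=0}J(u\circ\phi_{-t})=0,\qquad \frac{d^2}{dt^2}\Big|_{t=0}J(u\circ\phi_{-t})\geq0 .
\end{equation}
Only the difference $J(u\circ\phi_{-t})-J(u)$ enters here. It is defined by subtracting the integrands, and it is finite whenever $u\in H^s_{\rm loc}(D)\cap L^\infty_{\rm loc}(D)$ and $\|u\|_*<\infty$.

The regularity theory for minimizers of $J$ begins with a few scale invariant bounds: $u$ is comparable to $d^s$, its tails are controlled, and each phase fills a fixed portion of every ball centered on the free boundary. These bounds fail for general solutions of \eqref{eqn}, and they do so in two ways. Let $L=(-\Delta)^s$ and let $\rho$ be small. If $\mathsf c_\rho$ is the capacitary potential of $B_\rho$, then $c\rho^s(1-\mathsf c_\rho)$ is a classical solution in $\R^n$ for a suitable $c=c(n,s)$. Its zero phase is a small hole, and its size is only $\rho^s$. Secondly, take the function which is $s$-harmonic in $B_\rho$, vanishes in $B_1\setminus B_\rho$, and equals a suitable constant of order $\rho^{-s}$ outside $B_1$. This is a classical solution in $B_1$ whose positive phase is a small island, sustained by a large tail. The second example has no counterpart for the Laplacian.

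Our main result says that stability excludes every such degeneration.

\begin{thm}\label{thm:main}
There are constants $c,C>0$, depending only on $n$, $s$ and $K$, with the following property. Let $u$ be a stable classical solution of \eqref{eqn}, let $p\in F(u)$, and suppose $B_{4r}(p)\subset D$. Then
\begin{gather}
c\,d^s\leq u\leq C d^s\ \text{ in }\Om(u)\cap B_r(p),\qquad \int_{\R^n}\frac{u(y)\,dy}{(r+|y-p|)^{n+2s}}\leq Cr^{-s},\label{main1}\\
|\Om(u)\cap B_r(p)|\geq cr^n,\qquad |B_r(p)\setminus\Om(u)|\geq cr^n,\label{main2}\\
cr^{n-1}\leq \cH^{n-1}\big(F(u)\cap B_r(p)\big)\leq Cr^{n-1}.\label{main3}
\end{gather}
\end{thm}

For minimizers, the growth and density bounds are due to Caffarelli, Roquejoffre and Sire \cite{CRS} when $L=(-\Delta)^s$, and to Ros-Oton and Weidner \cite{RW1} for general kernels; see also \cite{ST}. The finiteness of the area of minimizing free boundaries was proved for the fractional Laplacian by De Silva and Savin \cite{DS} ($s=1/2$) and by Engelstein, Kauranen, Prats, Sakellaris and Sire \cite{EKPSS}, with the help of a monotonicity formula. These works compare $u$ with competitors that are not small deformations of it, so their arguments do not apply under \eqref{stable}. Stable solutions were studied in \cite{FR}, where the second variation is computed and stable cones are shown to be flat in the plane and, under axial symmetry, for $n\leq5$. As far as we know, the lower bounds, the tail bound and the area bound in Theorem \ref{thm:main} are new for stable solutions, for every kernel and every $s$. For the Laplacian, the nondegeneracy of stable solutions was proved by Kamburov and Wang \cite{KW}.

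We prove Theorem \ref{thm:main} by inserting the same vector field, a cut-off of $\nabla u/|\nabla u|$, in both parts of \eqref{stable}. The second variation bounds the oscillation of the direction of $\nabla u$. This is a nonlocal form of the inequality of Sternberg and Zumbrun \cite{SZ}; related nonlocal inequalities appear in \cite{CCS,CF,CSV,FR}. The first variation expresses the area of $F(u)$ through the same oscillation, much as $\dv(|\nabla u|\nabla u)$ is used in \cite{CFRS}. Together they bound the area by a quantity which is \emph{quadratic} in $u-b$, for any constant $b$ (Lemma \ref{lem:key}). Next, we split $u$ into its harmonic replacement and a remainder which is superlinearly small in the area, as is done for the Laplacian in \cite{KW}. A decay argument of De Giorgi--Carriero--Leaci type \cite{DCL} then gives the lower bounds when the tail is bounded. A further use of the second variation bounds the tail. No extension problem or monotonicity formula is involved.

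The density of the zero phase in \eqref{main2} is a nonlocal effect. For the Laplacian it is false: the stable solutions $(|x_n|-\eps)_+$ converge to $|x_n|$, and their free boundaries collapse to a double plane. In our setting no such collapse is possible, and we obtain a compactness theorem with multiplicity one. Fix $\alpha=s/4$.

\begin{thm}\label{thm:compact}
Let $u_k$ be stable classical solutions of \eqref{eqn} in $B_1$, with $0\in F(u_k)$. Along a subsequence, $u_k\to u$ locally uniformly in $B_1$ and $F(u_k)\to F(u)$ locally in the Hausdorff distance. There is a relatively closed set $\Sigma\subset F(u)$ with
\[
\cH^{n-2}(\Sigma)=0
\]
such that, near each point of $F(u)\setminus\Sigma$ and for large $k$, the sets $\Om(u_k)$ and $\Om(u)$ are supergraphs of functions $g_k$ and $g$ which are uniformly bounded in $C^{1,\alpha}$, with $g_k\to g$ in $C^1$. If $L=(-\Delta)^s$ and $n\geq3$, then $\dim_{\cH}\Sigma\leq n-3$.
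\end{thm}

The bound $n-3$ is the one obtained for minimizers in \cite{DS,EKPSS}.

Our last result concerns entire solutions and interior estimates. Set
\[
u_{p,r}(x):=r^{-s}u(p+rx).
\]
We say that $u$ is \emph{regular at scale $r$} at $p\in F(u)$ if, after a rotation, $\{u_{p,r}>0\}$ coincides in $B_1$ with the supergraph of a function of $C^{1,\alpha}$ norm at most $C_0$. The constant $C_0=C_0(n,s,K)$ is fixed in Lemma \ref{lem:flat}. By a \emph{singular stable cone} we mean a continuous, nonnegative, $s$-homogeneous stable function which is $L$-harmonic in its positive phase, and whose free boundary is not a hyperplane but is, away from the origin, a $C^{1,\alpha}$ hypersurface separating two nonempty phases.

\begin{thm}\label{thm:bernstein}
Assume either that $n=2$, or that $L=(-\Delta)^s$ and there is no singular stable cone in $\R^m$ for $3\leq m\leq n$. Then:
\begin{enumerate}
\item every stable classical solution in $\R^n$ with nonempty free boundary equals $A(e)\big((x-p)\cdot e\big)_+^s$ for some $p\in\R^n$ and $e\in\mathbb S^{n-1}$;
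\item there is $r_0=r_0(n,s,K)>0$ such that every stable classical solution in $B_1$ is regular at scale $r_0$ at each point of $F(u)\cap B_{1/2}$.
\end{enumerate}
\end{thm}

For $n=2$ this gives, for stable solutions and all of our kernels, the counterpart of a theorem on minimizers in \cite{RW2}. For $n\geq3$ the statement is conditional, as we do not classify cones. It is conjectured in \cite{FR} that stable cones are flat for $n\leq6$, and Theorem \ref{thm:bernstein} shows that this conjecture implies the full Bernstein theorem in those dimensions. For the Laplacian, the passage from cones to entire solutions is much harder because of the limit $|x_n|$. It was achieved only recently, in \cite{CFFS} for $n=3$, in \cite{FS} for $n=4$ and in \cite{LZ} for $n=5,6$.

Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:appl} those of Theorems \ref{thm:compact} and \ref{thm:bernstein}. Linear estimates and facts about limits of solutions are collected in the Appendix.

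\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Constants $c,C$ depend only on $n,s,K$, unless we say otherwise. Constants $C_u$ may depend on the solution, and serve only to justify limits. We abbreviate $\Om=\Om(u)$, $F=F(u)$ and $Z=D\setminus\Om$. In double integrals we write $g$ for $g(x)$, $g'$ for $g(y)$ and $K$ for $K(x-y)$, and we omit $dx\,dy$. Thus the bilinear form of $L$ is
\[
\cE(v,\psi)=\frac12\iint(v-v')(\psi-\psi')K .
\]
The oscillation of the direction of $\nabla u$ in a ball $B$ is measured by
\[
S(u;B):=\iint_{B\times B}\big(|\nabla u||\nabla u'|-\nabla u\cdot\nabla u'\big)K .
\]
The rescaling $u\mapsto u_{p,r}$ preserves \eqref{eqn} and \eqref{stable}, and
\[
S(u_{p,r};B_1)=r^{2-n}S(u;B_r(p)).
\]

Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $[0,1/2]$ and $\chi=1$ on $[1,\infty)$. Let $K_\tau(z)=\chi(|z|/\tau)K(z)$, and let $L_\tau$, $E_\tau$ be the corresponding operator and energy. Note that $|\nabla^jK_\tau|\leq C|z|^{-n-2s-j}$ for $j\leq2$, uniformly in $\tau$.

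A classical solution satisfies $|\nabla u|\leq C_ud^{s-1}$ locally. Hence it belongs locally to $C^s\cap W^{1,1}$, and by \eqref{interp} to $H^s$. Our first task is to write \eqref{stable} in terms of its gradient.

\begin{lem}\label{lem:var}
Let $u$ be a stable classical solution in $B_2$, let $v=u-b$ with $b\in\R$, and let $0<R\leq1$. Take $\zeta\in C_c^\infty(B_R)$ with $\zeta=1$ in $B_{3R/4}$, and set
\[
w=\zeta v,\qquad V=\nabla w,\qquad f=K*\big((1-\zeta)v\big)\ \text{ in }B_{R/2}.
\]
There are odd vector fields $G_\tau$ with $|G_\tau(z)|\leq C|z|K(z)$ such that, for every $X\in C_c^\infty(B_{R/2};\R^n)$,
\begin{align}
-\int_\Om\dv X&=\lim_{\tau\to0}\iint (X\cdot V)\,V'\cdot G_\tau(y-x)+\int f\,X\cdot V,\label{var1}\\
0&\leq\lim_{\tau\to0}\iint (X\cdot V)\,V'\cdot(X-X')\,K_\tau+\int (X\cdot V)(X\cdot\nabla f).\label{var2}
\end{align}
\end{lem}

\begin{proof}
Let $w_t=w\circ\phi_{-t}$. Up to an additive constant,
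\begin{equation}\label{split}
J(u\circ\phi_{-t})=E(w_t)-\int_{B_{R/2}} fw_t+|\phi_t(\Om)|,
\end{equation}
and a change of variables gives
\begin{equation}\label{change}
E(w_t)=\frac14\iint(w-w')^2K\big(\phi_t(x)-\phi_t(y)\big)\det D\phi_t(x)\det D\phi_t(y).
\end{equation}
The same formula holds for $E_\tau$. The first two $t$-derivatives of its integrand are bounded by a multiple of $(w-w')^2K$, uniformly in $\tau$. So the first and second variations of $E_\tau$ converge to those of $E$. Moreover,
\[
E_\tau(w_t)=\frac12\|K_\tau\|_{L^1}\int w_t^2-\frac12\iint w_tw_t'K_\tau .
\]

The first variation of $E_\tau$ is therefore $-\int (L_\tau w)\,X\cdot V$. Since $w(x+z)-w(x)=\int_0^1z\cdot V(x+tz)\,dt$, we have
\[
-L_\tau w(x)=\int V(y)\cdot G_\tau(y-x)\,dy,\qquad G_\tau(z):=z\int_0^1K_\tau(z/t)\,t^{-n-1}dt .
\]
By homogeneity, $|G_\tau|\leq|z|K/(2s)$ and $|G_\tau|\leq C\tau^{-2s}|z|^{1-n}$. The latter bound makes the integrals absolutely convergent, because $\int_{B_r(x)}|V|\leq C_ur^{n-1+s}$. This proves \eqref{var1}.

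For a functional $\mathcal F$, denote by $Q(\mathcal F)$ its second variation along $X$ minus its first variation along $X\dv X$. By \eqref{stable}, $Q(J)\geq0$. A term of the form $\int H\circ\phi_{-t}$ has first variation $\int H\dv X$ and second variation $\int H\dv(X\dv X)$. Hence $Q$ vanishes on $\int w_t^2$ and on $|\phi_t(\Om)|$. For smooth $\varphi$ we have $\frac{d}{dt}\int\varphi w_t=\int w_t\dv(\varphi X)$, so that
\[
Q\Big(\int\varphi w_t\Big)=-\int\dv(\varphi X)\,X\cdot V+\int\varphi\,(\dv X)\,X\cdot V=-\int(X\cdot\nabla\varphi)(X\cdot V).
\]
Taking $\varphi=-f$ gives the last term of \eqref{var2}. Taking $\varphi=K_\tau*w$ gives
\[
Q\Big(-\frac12\iint w_tw_t'K_\tau\Big)=-\iint(X\cdot V)(X'\cdot V')K_\tau+\iint(X\cdot V)(X\cdot V')K_\tau,
\]
and \eqref{var2} follows.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{lem:key}
Let $u$ be a stable classical solution in $B_2$, and let $v=u-b$ with $b\in\R$. Then
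\begin{align}
S(u;B_{1/4})&\leq C\big(\|v\|_{H^s(B_1)}^2+\|v\|_{L^1(B_1)}\|v\|_*\big),\label{keyS}\\
\cH^{n-1}(F\cap B_{1/16})&\leq C\big(\|v\|_{H^s(B_1)}^2+\|v\|_*^2\big).\label{keyP}
\end{align}
\end{lem}

\begin{proof}
We use Lemma \ref{lem:var} with $R=1$ and with $R=1/4$, for fixed cut-off functions $0\leq\zeta\leq1$. In both cases
\[
\|w\|_{H^s(\R^n)}\leq C\|v\|_{H^s(B_1)},\qquad \|f\|_{C^2(B_{R/2})}\leq C\|v\|_* .
\]
Put $\Gamma=\|v\|_{H^s(B_1)}^2+\|v\|_*^2$ and $\Theta=|V||V'|-V\cdot V'\geq0$. For scalar or vector valued $g$, let
\[
I(g)=\iint\frac{g\cdot g'}{|x-y|^{n+2s-2}} .
\]
We have $I(|V|)<\infty$. Indeed, after flattening $F$ and integrating in the tangential variables, this reduces to the finiteness of $\int_0^1\!\int_0^1(t_1t_2)^{s-1}k(t_1-t_2)\,dt_1dt_2$, where $k(t)$ is $1$, $1+|\log|t||$ or $|t|^{1-2s}$ according as $s<1/2$, $s=1/2$ or $s>1/2$.

\medskip
{\bf Step 1. The vector field.}
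Let $N=V/|V|$ where $V\neq0$. Near $F$ we have $u=d^sg$ in $\Om$, with $g$ smooth and positive, so $\nabla u=d^{s-1}(sg\nabla d+d\nabla g)$. Thus, in $B_{3R/4}$, $|V|$ tends to infinity at $F$ and $N$ is smooth up to $F$, where it equals $\nu$.

Fix $\eta\in C_c^\infty(B_{R/2})$ with $0\leq\eta\leq1$ and $\eta=1$ in $B_{R/4}$. For $0<\delta<1$ set
\[
a=\eta\,\chi(|V|/\delta)\ \text{ in }\Om,\qquad a=\eta\ \text{ elsewhere}.
\]
The function $a$ is smooth, and there is $X\in C_c^\infty(B_{R/2};\R^n)$ with $X=aN$ in $\Om$. Then $X=aN$ almost everywhere on $\{V\neq0\}$, and $a$ increases to $\eta$ on this set as $\delta\downarrow0$.

To pass to the limit we need the bound
\begin{equation}\label{dom}
|V||V'|(a-a')^2\leq C_u\big(1+|V||V'|\big)|x-y|^2\quad\text{in }B_R\times B_R,
\end{equation}
uniformly in $\delta$. Only pairs of nearby points need to be checked, and only the increment of the factor $\chi(|V|/\delta)$, extended by $1$ to $Z$. This increment matters only if one of the points lies in $\{x\in\Om\cap\overline B_{5R/8}:|V|\leq1\}$. That is a compact subset of $\Om$, near which $V$ is Lipschitz. So \eqref{dom} follows from
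\[
t_1t_2\big(\chi(t_1/\delta)-\chi(t_2/\delta)\big)^2\leq Ct_1t_2\log^2(t_1/t_2)\leq C(t_1-t_2)^2,\qquad t_1,t_2>0 .
\]

\medskip
{\bf Step 2. The second variation.}
The part of $(X\cdot V)\,V'\cdot(X-X')$ which is symmetric in $x$ and $y$ equals
\[
\tfrac12(a^2+a'^2)\,V\cdot V'-aa'|V||V'|=\tfrac12(a-a')^2\,V\cdot V'-aa'\Theta .
\]
We insert this in \eqref{var2} and let $\tau\to0$, then $\delta\to0$. Monotone convergence applies to the term with $\Theta$, and \eqref{dom} gives dominated convergence for the other one. We obtain
\[
\iint\eta\eta'\Theta K\leq\frac12\iint(\eta-\eta')^2\,V\cdot V'K+\int\eta^2\,V\cdot\nabla f .
\]
Let $k_\tau=(\eta-\eta')^2K_\tau$. Then $|\nabla_x\cdot\nabla_yk_\tau|\leq CK$. Since $2V\cdot V'=-\nabla_x\cdot\nabla_y(w-w')^2$, two integrations by parts give
\[
\iint V\cdot V'k_\tau=-\frac12\iint(w-w')^2\,\nabla_x\cdot\nabla_yk_\tau\leq C\|w\|_{H^s(\R^n)}^2 .
\]
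Also $\int\eta^2V\cdot\nabla f=-\int w\dv(\eta^2\nabla f)$. Therefore
\begin{equation}\label{SZ}
\iint\eta\eta'\Theta K\leq C\big(\|v\|_{H^s(B_1)}^2+\|v\|_{L^1(B_1)}\|v\|_*\big)\leq C\Gamma .
\end{equation}
For $R=1$ this contains \eqref{keyS}.

\medskip
{\bf Step 3. The Riesz energy of $|V|$.}
Since $0<2-2s<n$, we have $I(g)=c\int|\hat g|^2|\xi|^{2s-2}d\xi$. Hence $I^{1/2}$ is a norm and $I(\nabla g)\leq C\|g\|^2_{H^s(\R^n)}$. For $g$ supported in $B_1$ we also have $I(g)\leq C\|g\|_{L^2}^2$ and $\|g\|_{L^1}^2\leq CI(|g|)$.

Take $R=1$. From $\eta\nabla u=\nabla(\eta v)-v\nabla\eta$ we get $I(\eta\nabla u)\leq C\Gamma$. By \eqref{SZ},
\[
I(\eta|\nabla u|)=I(\eta\nabla u)+\iint\frac{\eta\eta'\Theta}{|x-y|^{n+2s-2}}\leq C\Gamma .
\]
From now on take $R=1/4$. Then $|V|\leq(|\nabla u|+C|v|)1_{B_{1/4}}$, and so
\begin{equation}\label{riesz}
\|V\|_{L^1}^2\leq CI(|V|)\leq C\Gamma .
\end{equation}

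\medskip
{\bf Step 4. The first variation.}
As $X=\eta\nu$ on $F$, the left side of \eqref{var1} is $\int_F\eta\,d\cH^{n-1}$. As $G_\tau$ is odd, the double integral in \eqref{var1} equals
\[
\frac12\iint|V||V'|\,(aN'-a'N)\cdot G_\tau(y-x).
\]
Now observe that
\[
|V||V'|\,|aN'-a'N|^2=|V||V'|(a-a')^2+2aa'\Theta .
\]
We apply the Cauchy--Schwarz inequality and $|G_\tau|\leq C|z|K$, and let $\delta\to0$ using \eqref{dom}. The result is
\[
\int_F\eta\,d\cH^{n-1}\leq CI(|V|)^{1/2}\Big(I(|V|)+\iint\eta\eta'\Theta K\Big)^{1/2}+C\|v\|_*\|V\|_{L^1}.
\]
By \eqref{SZ} and \eqref{riesz} the right side is at most $C\Gamma$, which proves \eqref{keyP}.
\end{proof}

We turn to the iteration. For a solution with $0\in F$, consider the scale invariant quantities
\begin{align*}
\sigma(r)&=r^{1-n}\cH^{n-1}(F\cap B_r), & m(r)&=r^{-n}\min\{|\Om\cap B_r|,|Z\cap B_r|\},\\
\Phi(r)&=\min_{b\in\R}\|u_{0,r}-b\|_*, & \Pi(r)&=r^{s-n}\int_{Z\cap B_r}\int_{\Om\cap B_r}\frac{dy\,dx}{|x-y|^{n+s}} .
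\end{align*}
They satisfy
\begin{equation}\label{iso}
c\,m\leq\Pi\leq Cm^{1-s}\sigma^s\leq C\sigma^{1+\gamma},\qquad\gamma:=\frac{1-s}{n-1}.
\end{equation}
The first inequality is clear. For the second, the integral of $|1_\Om(x+z)-1_\Om(x)|$ over $B_1\cap(B_1-z)$ is at most $\min\{2m(1),|z|\sigma(1)\}$, and we integrate this against $|z|^{-n-s}$. The third follows from the relative isoperimetric inequality $m\leq C\sigma^{n/(n-1)}$.

Set $Y=\Phi^2+\sigma$ and $\beta=\frac12\min\{s,1-s\}$.

\begin{lem}\label{lem:decay}
Let $u$ be a stable classical solution in $B_8$ with $0\in F$ and $\|u\|_*\leq M$. Then for $0<\theta\leq1/64$,
\begin{equation}\label{decay}
Y(\theta)\leq C\theta^{2\beta}\Phi(1)^2+C_\theta\,\eps,\qquad \eps:=\min\Big\{\Pi(1),\int_{B_1}u\Big\}.
\end{equation}
Here $C$ may depend on $M$, and $C_\theta$ on $M$ and $\theta$.
\end{lem}

\begin{proof}
In this proof constants may depend on $M$. By Lemma \ref{lem:basic}, $\|u\|_{C^s(B_4)}\leq C$, and in particular $\eps\leq C$. We claim that $u=h-q$, where $q$ vanishes outside $B_{1/2}$ and
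\begin{gather}
\|q\|_{L^1}+\|q\|_{H^s(B_{1/4})}^2\leq C\eps,\label{dec1}\\
\|h-b\|_{C^1(B_{1/4})}\leq C\|h-b\|_*\quad\text{for all }b\in\R.\label{dec2}
\end{gather}

Suppose first that $\eps=\int_{B_1}u$ or that $|\Om\cap B_1|\leq|Z\cap B_1|$. In either case $\int_{B_1}u\leq C\eps$, by \eqref{iso}. We take $q=-u1_{B_{1/2}}$. Then \eqref{dec1} follows from \eqref{cacc} applied to $u_{0,1/2}$, and \eqref{dec2} holds because $h=0$ in $B_{1/2}$.

Otherwise $\eps=\Pi(1)$ and $|Z\cap B_1|\leq C\eps$. Let $h$ be $L$-harmonic in $B_{1/2}$ and equal to $u$ outside. Then \eqref{dec2} follows from \eqref{interior}. By the maximum principle $|q|\leq C$, since $u\leq C$ in $B_1$ and the values of $u$ outside $B_1$ contribute a right-hand side bounded by $CM$. By \eqref{weak},
\[
\cE(q,\psi)=\int\psi\mu
\]
for every bounded $\psi\in H^s(\R^n)$ vanishing outside $B_{1/2}$, where $\mu=1_Z\,(K*u)\geq0$. In particular $q\geq0$. Since $u(y)\leq C|x-y|^s$ for $x\in Z\cap B_1$ and $y\in B_1$,
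\[
\int_{B_{1/2}}\mu\leq C\Pi(1)+CM|Z\cap B_1|\leq C\eps .
\]
The choice $\psi=q$ gives $\|q\|_{H^s}^2\leq C\eps$. The choice of the bounded solution of $L\psi=1$ in $B_{1/2}$, $\psi=0$ outside, gives $\int q\leq C\eps$. The claim is proved.

Using \eqref{dec2} with the constant $b$ that realizes $\Phi(1)$, we find
\[
\|\nabla h\|_{L^\infty(B_{1/4})}+\|h-h(0)\|_*\leq C(\Phi(1)+\eps).
\]
For $0<t\leq1/4$ let $v_t=u_{0,t}-t^{-s}h(0)$. Then
\begin{align*}
\|v_t\|_*&\leq C(\Phi(1)+\eps)\,t^s\Big(1+\int_{B_{1/4}}\frac{|y|\,dy}{(t+|y|)^{n+2s}}\Big)+Ct^{-n-s}\eps\\
&\leq Ct^\beta\Phi(1)+Ct^{-n-s}\eps,\\
\|v_t\|^2_{H^s(B_1)}&\leq Ct^{2-2s}(\Phi(1)+\eps)^2+Ct^{-n-2s}\eps .
\end{align*}
With $t=\theta$ the first estimate bounds $\Phi(\theta)$. With $t=16\theta$ the two estimates bound $\sigma(\theta)$, by \eqref{keyP} applied to $u_{0,t}$. This gives \eqref{decay}.
\end{proof}

\begin{lem}\label{lem:lower}
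Under the assumptions of Lemma \ref{lem:decay}, there is $c_M>0$ such that
\[
\Pi(1)\geq c_M\qquad\text{and}\qquad\int_{B_1}u\geq c_M .
\]
\end{lem}

\begin{proof}
By \eqref{tailscale}, Lemma \ref{lem:decay} applies to every $u_{0,r}$ with $r\leq1$, with $C(1+M)$ in place of $M$. Together with \eqref{iso}, it yields
\[
Y(\theta r)\leq C\theta^{2\beta}Y(r)+C_\theta Y(r)^{1+\gamma}.
\]
Choose $\theta$ with $C\theta^{2\beta}\leq1/4$, and then $\eps_0>0$ with $C_\theta\eps_0^\gamma\leq1/4$. If $Y(r)\leq\eps_0$ for some $r\leq1$, induction gives $\sigma(\theta^kr)\leq Y(\theta^kr)\leq2^{-k}\eps_0$ for all $k$. This is impossible, since $F$ is a smooth hypersurface through the origin. Hence $Y>\eps_0$ on $(0,1]$.

Now return to \eqref{decay}. As $\Phi(1)\leq M$, we can pick $\theta$, depending on $M$, for which the first term on the right is at most $\eps_0/2$. Then $C_\theta\eps\geq\eps_0/2$.
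\end{proof}

It remains to remove the assumption on the tail. A large tail forces the positive phase to be thin, and we show that this costs more oscillation of $\nabla u/|\nabla u|$ than \eqref{keyS} allows.

\begin{lem}\label{lem:tail}
If $u$ is a stable classical solution in $B_8$ and $0\in F$, then $\|u\|_*\leq C$.
\end{lem}

\begin{proof}
Write $\|u\|_*=\rho^{-s}$. We must bound $\rho$ from below, so we may assume it is small. By \eqref{upper}, there is a constant $C_1\geq1$ such that
\begin{equation}\label{thin}
d\leq C_1\rho\quad\text{and}\quad u\leq C\rho^s\qquad\text{in }\Om\cap B_4 .
\end{equation}

{\bf Step 1. A lower bound for $S$.}
Let $C_2=3C_1+3$. We claim that
\begin{equation}\label{Slower}
S(u;B)\geq c\rho^{n-2}\qquad\text{for }B=B_{C_2\rho}(p),\quad p\in F\cap B_1 .
\end{equation}
By \eqref{tailscale}, $\|u_{p,\rho}\|_*\leq C$. So Lemma \ref{lem:lower} provides $x_0\in B_\rho(p)$ with $u(x_0)\geq c\rho^s$. Choose a unit vector $e$ with $e\cdot\int_B\nabla u=|\int_B\nabla u|$. By \eqref{thin}, there is $z\in Z$ within distance $C_1\rho$ of $x_0+2C_1\rho e$. The direction $\tilde e$ of $z-x_0$ makes an angle of at most $\pi/6$ with $e$. Wherever $\nabla u\cdot\tilde e<0$, the angle between $\nabla u$ and $e$ is thus at least $\pi/3$, so that
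\[
(\nabla u\cdot\tilde e)_-\leq2\big(|\nabla u|-\nabla u\cdot e\big).
\]
The $C^s$ bound gives $u(x_0+\xi)-u(z+\xi)\geq c\rho^s$ for $|\xi|\leq c'\rho$, with $c'<1$ small. The segments from $x_0+\xi$ to $z+\xi$ lie in $B$. Integrating along them, and then in $\xi$, we obtain
\[
\int_B|\nabla u|-\Big|\int_B\nabla u\Big|\geq\frac12\int_B(\nabla u\cdot\tilde e)_-\geq c\rho^{n-1+s}.
\]
Since $K\geq c\rho^{-n-2s}$ on $B\times B$,
\[
S(u;B)\geq c\rho^{-n-2s}\Big[\Big(\int_B|\nabla u|\Big)^2-\Big|\int_B\nabla u\Big|^2\Big]\geq c\rho^{n-2}.
\]

{\bf Step 2. Growth of the positive phase.}
Let $16C_2\rho\leq R\leq1$. By \eqref{thin} and \eqref{tailscale}, $u_{0,R}\leq C(\rho/R)^s$ in $B_2$ and $\|u_{0,R}\|_*\leq C(R/\rho)^s$. We apply \eqref{cacc}, and \eqref{keyS} with $b=0$, to $u_{0,R}$. Scaling back,
\[
S(u;B_{R/4})\leq CR^{-2}|\Om\cap B_{2R}| .
\]
Take a maximal family of disjoint balls of radius $C_2\rho$ centered on $F\cap B_{R/8}$, and let $\ell$ be their number. They lie in $B_{R/4}$, so $\ell\rho^{n-2}\leq CS(u;B_{R/4})$ by \eqref{Slower}. By \eqref{thin}, the concentric balls of radius $3C_2\rho$ cover $\Om\cap B_{R/16}$. Hence
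\[
|\Om\cap B_{R/16}|\leq C\ell\rho^n\leq C(\rho/R)^2\,|\Om\cap B_{2R}| .
\]
Put $\omega(r)=r^{-n}|\Om\cap B_r|$. For a large constant $C_3$, we have shown that
\[
\omega(32r)\geq2\omega(r)\qquad\text{whenever }C_3\rho\leq r\leq1/16 .
\]
Step 1 with $p=0$ produced a ball $B_{c'\rho}(x_0)\subset\Om\cap B_{2\rho}$, so $\omega(C_3\rho)\geq c$. As $\omega\leq|B_1|$, the doubling can be repeated only a bounded number of times. Therefore $\rho\geq c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $z\in F$ and $B_{8t}(z)\subset D$. Lemma \ref{lem:tail} gives $\|u_{z,t}\|_*\leq C$. So Lemma \ref{lem:lower} applies to $u_{z,t}$ with a universal $M$, and \eqref{cacc} gives $\|u_{z,t}\|_{H^s(B_1)}\leq C$. By Lemmas \ref{lem:lower} and \ref{lem:key},
\begin{equation}\label{summary}
\begin{gathered}
\int_{B_t(z)}u\geq ct^{n+s},\qquad \cH^{n-1}\big(F\cap B_{t/16}(z)\big)\leq Ct^{n-1},\\
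S\big(u;B_{t/4}(z)\big)\leq Ct^{n-2}.
\end{gathered}
\end{equation}
The tail bound in \eqref{main1} follows from $\|u_{p,r/2}\|_*\leq C$, and the upper bound in \eqref{main3} from \eqref{summary} by covering. For $u_{p,r/2}$ we now know that $\Pi(1)\geq c$ and $\sigma(1)\leq C$. By \eqref{iso}, $m(1)\geq c$ and $\sigma(1)\geq c$. This proves \eqref{main2} and completes \eqref{main3}.

Finally, let $x\in\Om\cap B_r(p)$, let $d=d(x)<r$, and let $z\in F$ be a point nearest to $x$. Then $u(x)\leq Cd^s$ by \eqref{upper}. By \eqref{hopf} applied to $u_{x,d}$, and by \eqref{summary},
\[
u(x)\geq cd^{-n}\int_{B_{d/8}(z)}u\geq cd^s .\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:compact} and \ref{thm:bernstein}}\label{sec:appl}

By a \emph{limit solution} in $B_R$, $0<R\leq\infty$, we mean a limit of stable classical solutions as in Proposition \ref{prop:limits}. We denote by $\cC$ the class of limit solutions in $\R^n$. A rescaling of a limit solution at a free boundary point is again a limit solution. By a diagonal argument, parts (1) and (2) of Proposition \ref{prop:limits} hold also for sequences of limit solutions, and the limit is a limit solution. The same argument extends Lemma \ref{lem:flat} to such sequences, since regularity at a given scale is preserved under convergence.

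In particular, if $u$ is a limit solution and $p\in F(u)$, then every \emph{blow-up} $\lim u_{p,r_j}$, $r_j\to0$, belongs to $\cC$. We call $U\in\cC$ \emph{flat} if $\Om(U)$ is a half-space. We let $\Sigma(u)$ be the set of points of $F(u)$ at which no blow-up is flat.

\begin{lem}\label{lem:reg}
Let $u_k\to u$ be limit solutions, and let $p_k\in F(u_k)$ converge to $p\in F(u)\setminus\Sigma(u)$. Then there is $r>0$ such that $u_k$ is regular at scale $r$ at $p_k$ for all large $k$.
\end{lem}

\begin{proof}
Let $u_{p,r_j}\to U$ with $U$ flat and $r_j\to0$. If the conclusion fails, then for every $j$ there are arbitrarily large $k_j$ such that $u_{k_j}$ is not regular at scale $r_j$ at $p_{k_j}$. We may choose $k_j$ so large that $(u_{k_j})_{p_{k_j},r_j}\to U$. This contradicts Lemma \ref{lem:flat}.
\end{proof}

Where the positive phase is a $C^{1,\alpha}$ supergraph, all blow-ups are flat. So Lemma \ref{lem:reg} shows that $\Sigma(u)$ is relatively closed, and that limits of points of $\Sigma(u_k)$ belong to $\Sigma(u)$.

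\begin{proof}[Proof of Theorem \ref{thm:compact}]
Let $u$ be the limit given by Proposition \ref{prop:limits}, and let $\Sigma=\Sigma(u)$. The graphical convergence away from $\Sigma$ follows from Lemma \ref{lem:reg} and the Arzel\`a--Ascoli theorem.

By Fatou's lemma, $S$ is lower semicontinuous under convergence in $W^{1,1}$. Hence \eqref{summary} shows that $S(u;B)<\infty$ for all small balls $B$ centered on $F(u)$. Suppose that $p\in F(u)$ and $r^{2-n}S(u;B_r(p))\to0$ as $r\to0$. Then any blow-up $U$ at $p$ has $S(U;B_R)=0$ for every $R$. This means that $\nabla U=|\nabla U|e$ almost everywhere, for a fixed unit vector $e$. So $U$ is a nondecreasing function of $x\cdot e$, and since $0\in F(U)$, it is flat. It follows that $\Sigma$ is contained in the union of the sets
\[
\Sigma_j=\Big\{p\in F(u):\limsup_{r\to0}r^{2-n}S(u;B_r(p))>1/j\Big\}.
\]
Fix $B$ as above and $\delta>0$. Vitali's lemma gives disjoint balls $B_{r_i}(p_i)\subset B$ with $r_i<\delta$, such that the balls $B_{5r_i}(p_i)$ cover $\Sigma_j\cap B$ and
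\[
\sum_ir_i^{n-2}\leq j\sum_iS(u;B_{r_i}(p_i)).
\]
The last sum is at most the part of the convergent integral $S(u;B)$ over $\{|x-y|<2\delta\}$, which tends to zero with $\delta$. Thus $\cH^{n-2}(\Sigma)=0$. This argument applies to every limit solution. For $n=2$ it says that $\Sigma$ is empty.

Now let $L=(-\Delta)^s$, and suppose $\cH^t(\Sigma)>0$ for some $t>n-3$. We use Federer's dimension reduction \cite[Appendix A]{Simon}. Blowing up at a point of positive upper $\cH^t_\infty$-density of $\Sigma$, and using that singular points converge to singular points, we find $U\in\cC$ with $\cH^t(\Sigma(U))>0$. Blow-ups of members of $\cC$ are homogeneous by Lemma \ref{lem:cones}. A blow-up of a homogeneous function at $p\neq0$ is invariant in the direction of $p$. Repeating the procedure, we reach a homogeneous, nonflat $U\in\cC$ which is invariant along a subspace of dimension at least $t$, hence at least $n-2$. That subspace is contained in $\Sigma(U)$, contradicting $\cH^{n-2}(\Sigma(U))=0$.
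\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bernstein}]
We first check that $\Sigma(U)=\emptyset$ for all $U\in\cC$. For $n=2$ this was just proved. Let $L=(-\Delta)^s$, and suppose it fails. By Lemma \ref{lem:cones}, $\cC$ contains nonflat homogeneous functions. Choose one, $U$, whose subspace $T$ of translation invariance has the largest dimension. Then $\Sigma(U)=T$, because a blow-up at a singular point outside $T$ would be invariant along a larger subspace. Since $\cH^{n-2}(T)=0$, the codimension $m$ of $T$ is at least $3$. By Lemma \ref{lem:cones}, the restriction of $U$ to $T^\perp$ is a singular stable cone in $\R^m$, against our assumption.

Next we show that every $U\in\cC$ is flat. Let $U_\infty\in\cC$ be a limit of $U_{0,R}$ along some sequence $R\to\infty$. As $0\notin\Sigma(U_\infty)$, some blow-up of $U_\infty$ at the origin is flat. By a diagonal argument, this blow-up is also the limit of $U_{0,R_j}$ for some $R_j\to\infty$. By Lemma \ref{lem:flat}, $U$ is regular at scale $R_j$ at the origin for large $j$. The normal of $F(U)$ then has $C^\alpha$ seminorm at most $CR_j^{-\alpha}$ in $B_{R_j}$, so $U$ is flat.

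After a translation, an entire stable classical solution with nonempty free boundary belongs to $\cC$. So it is flat, and Lemma \ref{lem:flat} gives (1). If (2) were false, there would be stable classical solutions $u_k$ in $B_1$ which are not regular at scale $1/k$ at some $p_k\in F(u_k)\cap B_{1/2}$. A subsequence of $(u_k)_{p_k,1/k}$ converges to a member of $\cC$, which is flat. This contradicts Lemma \ref{lem:flat}.
\end{proof}

\appendix
\section{Auxiliary results}

We use two standard facts about a locally bounded solution of $Lh=0$ in $B_1$ with $\|h\|_*<\infty$; see \cite[Chapters 2 and 3]{FRbook}. The first is the interior estimate for smooth kernels. The second combines the weak Harnack inequality with the Hopf lemma:
\begin{gather}
\|h\|_{C^2(B_{1/2})}\leq C\|h\|_*,\label{interior}\\
h(x)\geq c\|h\|_*(1-|x|)^s\quad\text{in }B_1,\qquad\text{if }h\geq0\text{ in }\R^n.\label{hopf}
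\end{gather}
We also note that, in any ball $B$,
\begin{equation}\label{interp}
[v]_{H^s(B)}^2\leq[v]_{C^s(B)}\iint_{B\times B}\frac{|v-v'|}{|x-y|^{n+s}}\leq C_B[v]_{C^s(B)}\|\nabla v\|_{L^1(B)} .
\end{equation}

The following lemma is well known in essence (compare \cite{CRS,RW2}), and does not require stability.

\begin{lem}\label{lem:basic}
Let $u$ be a classical solution of \eqref{eqn}. If $x\in\Om$, $d=d(x)$ and $\overline B_d(x)\subset D$, then
\begin{equation}\label{upper}
\int\frac{u(y)\,dy}{(d+|y-x|)^{n+2s}}\leq Cd^{-s},\qquad|\nabla^ju|\leq Cd^{s-j}\ \text{ in }B_{d/2}(x),\ \ j\leq2 .
\end{equation}
Suppose now that $D=B_8$ and $0\in F$. Then $\|u\|_{C^s(B_4)}\leq C$, and
\begin{gather}
\|u_{p,r}\|_*\leq C\big(1+r^s\|u\|_*\big)\qquad\text{for }p\in F\cap B_2,\ 0<r\leq1,\label{tailscale}\\
\|u\|_{H^s(B_1)}^2\leq C\int_{B_2}u^2+C\|u\|_*\int_{B_2}u .\label{cacc}
\end{gather}
Moreover, $\mu:=1_Z\,(K*u)$ is integrable in $B_2$, and for every bounded $\psi\in H^s(\R^n)$ vanishing outside $B_2$,
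\begin{equation}\label{weak}
\cE(u,\psi)=-\int\psi\mu .
\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{hopf} to $h=u_{x,d}$, along the radius that ends at a point of the free boundary. The free boundary condition gives $\|h\|_*\leq C\max A$. With \eqref{interior}, this is \eqref{upper}. The $C^s$ bound follows from the cases $j=0,1$. Then \eqref{tailscale} follows from $u(y)\leq C|y-p|^s$ in $B_1(p)$.

These bounds also give $|L_\tau u|\leq C_ud^{-s}$ in $B_2\setminus F$, uniformly in $\tau$. Hence $L_\tau u\to-\mu$ in $L^1(B_2)$, which proves \eqref{weak}. Take $\psi=\varphi^2u$, where $\varphi\in C_c^\infty(B_{3/2})$ equals $1$ in $B_1$. Since $u\mu=0$, we get
\[
\iint(\varphi u-\varphi'u')^2K=\iint uu'(\varphi-\varphi')^2K .
\]
On the right, the pairs in $B_2\times B_2$ contribute at most $C\int_{B_2}u^2$, and the others at most $C\|u\|_*\int_{B_2}u$. This proves \eqref{cacc}.
\end{proof}

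The remaining results rely on Theorem \ref{thm:main}, and are used only in Section \ref{sec:appl}.

\begin{prop}\label{prop:limits}
Let $u_k$ be stable classical solutions in $B_{R_k}$, with $0\in F(u_k)$ and $R_k\to R\in(0,\infty]$. Along a subsequence, there is a function $u$ on $B_R$ such that:
\begin{enumerate}
\item $u_k\to u$ locally uniformly, in $W^{1,1}_{\rm loc}(B_R)$ and in $H^s_{\rm loc}(B_R)$;
\item $F(u_k)\to F(u)$ locally in the Hausdorff distance, $|F(u)|=0$, and $1_{\Om(u_k)}\to1_{\Om(u)}$ locally uniformly in $B_R\setminus F(u)$;
\item if $R=\infty$, then $\|u_k-u\|_*\to0$, $u\leq C|x|^s$, $Lu=0$ in $\Om(u)$, and $u$ is stable.
\end{enumerate}
\end{prop}

\begin{proof}
In the proof of (1) and (2), constants may depend on $R$ and on a compact subset of $B_R$. Let $d_k=\dist(\cdot,F(u_k))$. Theorem \ref{thm:main} at the origin gives $c\leq\|u_k\|_*\leq C$. By \eqref{upper} near $F(u_k)$, and \eqref{interior} away from it, $|\nabla^ju_k|\leq Cd_k^{s-j}$ for $j\leq2$. So $u_k$ is locally bounded in $C^s$. We may assume that $u_k\to u$ locally uniformly, and that $F(u_k)$ converges locally to a relatively closed set $F_\infty$, on which $u=0$. The two bounds in \eqref{main3} show that $F(u_k)$ is locally covered by $Ct^{1-n}$ balls of radius $t$. Hence $\{d_k<t\}$ locally has measure at most $Ct$. In particular $|F_\infty|=0$, and $\nabla u_k$ is locally equi-integrable. As $\nabla u_k$ converges pointwise outside $F_\infty$, it converges in $L^1_{\rm loc}$. Now \eqref{interp} completes (1).

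A closed ball in $B_R\setminus F_\infty$ lies, for large $k$, either in the zero phase of $u_k$ or in its positive phase. In the second case $u_k\geq c>0$ on it, by \eqref{hopf}. This gives the convergence of the characteristic functions, and $F(u)\subset F_\infty$. Passing to the limit in \eqref{main2} gives $F_\infty\subset F(u)$.

If $R=\infty$, then \eqref{main1} gives $u\leq C|x|^s$, and also $\int_{|y|>r}u_k|y|^{-n-2s}\leq Cr^{-s}$ for each $r$ and large $k$. So $\|u_k-u\|_*\to0$, and the equation passes to the limit. By \eqref{split} and \eqref{change}, both variations of $J$ are continuous under convergence of $w$ in $H^s$, of $f$ in $C^2$ and of $1_\Om$ in $L^1$. Thus $u$ is stable.
\end{proof}

Next we recall the flatness theorem of Ros-Oton and Weidner \cite[Theorem 1.5]{RW2}; for the fractional Laplacian see \cite{DR,DSS}. There are $\eps_1,\delta_1,\rho_1>0$, depending only on $n,s,K$, for which the following holds. Let $u$ be a viscosity solution of \eqref{eqn} in $B_2$, for instance a classical one, with $0\in F(u)$. Put $P_\pm=A(e)(x\cdot e\pm\eps_1)_+^s$, and assume that
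\begin{equation}\label{flatness}
P_-\leq u\leq P_+\ \text{ in }B_1,\qquad\int_{\R^n\setminus B_1}\frac{(P_--u)_++(u-P_+)_+}{|y|^{n+2s}}\,dy\leq\delta_1 .
\end{equation}
Then $\Om(u)\cap B_{\rho_1}$ is a $C^{1,\alpha}$ supergraph. The iteration that proves this also bounds the $C^{1,\alpha}$ norm in terms of $n,s,K$.

\begin{lem}\label{lem:flat}
There is $C_0=C_0(n,s,K)$ with the following property. Let $u_k\to U$ as in Proposition \ref{prop:limits}, with $R=\infty$, and suppose $\Om(U)=\{x\cdot e>0\}$, $|e|=1$. Then $U=A(e)(x\cdot e)_+^s$, and $u_k$ is regular at scale $1$ at the origin for all large $k$.
\end{lem}

\begin{proof}
An $L$-harmonic function in a half-space, which vanishes outside it and grows at most like $|x|^s$, is a multiple of $(x\cdot e)_+^s$ \cite[Theorem 4.1]{RS}. So $U=a(x\cdot e)_+^s$ with $a>0$. Let $p_k\in F(u_k)$ be a point nearest to $e$. Then $p_k\to0$, and the normal $\nu_k$ at $p_k$ tends to $e$. The blow-up of $u_k$ at $p_k$ is $A(\nu_k)(x\cdot\nu_k)_+^s$. Hence $A(e)(x\cdot e)_+^s$ is a limit of rescalings of the $u_k$, and it is a critical point of $J$ by Proposition \ref{prop:limits}. At most one positive multiple of $(x\cdot e)^s_+$ can be critical, since $E$ is quadratic and the first variation of the volume is not zero. Thus $a=A(e)$.

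For large $k$, $u_k$ vanishes on $\overline B_1\cap\{x\cdot e\leq-\eps_1/2\}$. Together with uniform convergence, this gives the first condition in \eqref{flatness}. The second follows from $P_-\leq U\leq P_+$ in $\R^n$ and $\|u_k-U\|_*\to0$. The same reasoning applies to $(u_k)_{0,1/\rho_1}$, which also converges to $U$, and the flatness theorem for these functions gives the conclusion.
\end{proof}

The last lemma supplies the two facts needed for dimension reduction. The first rests on the Weiss type formula known for minimizers from \cite{Allen,DS,EKPSS}.

\begin{lem}\label{lem:cones}
Let $L=(-\Delta)^s$ and $U\in\cC$. Then every blow-up of $U$ is $s$-homogeneous. If $U$ is invariant under translations along a subspace $T$, then its restriction to $T^\perp$ is stable.
\end{lem}

\begin{proof}
Let $\bar U$ be the Caffarelli--Silvestre extension \cite{CS} of $U$ to the half-space $\R^{n+1}_+$, with points $\xi$ and weight $\varpi=\xi_{n+1}^{1-2s}$. There is $\kappa>0$ such that, for bounded $\Psi$ of finite energy, with bounded support and trace $\psi$,
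\[
2\kappa\int\varpi\,\nabla\bar U\cdot\nabla\Psi=\cE(U,\psi),\qquad\kappa\int\varpi|\nabla\Psi|^2\geq E(\psi).
\]
This has two consequences. First, $\int\varpi\,\nabla\bar U\cdot\nabla(\varphi\bar U)=0$ for cut-off functions $\varphi$, because the identity $\cE(u_k,\varphi u_k)=0$ passes to the limit. Second, deforming $\bar U$ by the flow of a compactly supported radial field changes $\kappa\int\varpi|\nabla\bar U|^2+|\Om(U)|$ by at least the corresponding change of $J$, which is $o(t)$. So the first variation of this local functional vanishes. These are the two identities from which the Weiss formula is derived. Namely, the function
\[
W(r)=r^{-n}\Big(\kappa\int_{B_r^+}\varpi|\nabla\bar U|^2+|\Om(U)\cap B_r|\Big)-\frac{\kappa s}{r^{n+1}}\int_{(\partial B_r)^+}\varpi\,\bar U^2
\]
satisfies
\[
W(1)-W(r)=2\kappa\int_{B_1^+\setminus B_r^+}\varpi\,|\xi|^{-n-2}\big(\xi\cdot\nabla\bar U-s\bar U\big)^2 .
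\]
Since $\bar U\leq C|\xi|^s$, $W$ is bounded below, and the last integral converges as $r\to0$. It is scale invariant, so it vanishes for the extension of any blow-up at the origin. Such a blow-up is therefore homogeneous. Other free boundary points are handled by translation.

For the second assertion we remove one variable at a time. Suppose that $U=U_0(\bar x)$ is stable, where $x=(\bar x,x_n)$. Given $X_0\in C_c^\infty(\R^{n-1};\R^{n-1})$, take $X=\varphi_R(x_n)(X_0(\bar x),0)$. Here $\varphi_R=1$ on $[-R,R]$, $\varphi_R=0$ outside $[-R-1,R+1]$, and its derivatives are bounded independently of $R$. Use \eqref{split} with a cut-off $\zeta=\zeta(\bar x)$ equal to $1$ near the support of $X_0$. The variations of the last two terms in \eqref{split} are $2R$ times those for $U_0$, up to $O(1)$. In \eqref{change}, the first two $t$-derivatives of the integrand are bounded by a fixed multiple of $(w-w')^2K$, which is integrable in $(\bar x,\bar y,x_n-y_n)$. They vanish if $|x_n|,|y_n|>R+1$, and they agree with those for $\varphi_R\equiv1$ if $|x_n|,|y_n|<R$. Finally, $\int K\,dz_n$ is the kernel of $(-\Delta)^s$ in $\R^{n-1}$. By dominated convergence, the two variations of $J$ at $U$, divided by $2R$, converge to those at $U_0$ as $R\to\infty$. Hence $U_0$ is stable.
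\end{proof}

\end{document}
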